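\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newcommand{\MM}{\overline{M}}
\newcommand{\M}{\overline{M}_{0,n}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\rarr}{\rightarrow}
\newcommand{\sm}{\setminus}

\begin{document}
\title[Pulled-back cotangent lines on $\M$]
{The higher cohomology of products of pulled-back cotangent lines on $\M$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Summary of Results}
Fix an algebraically closed field of any characteristic. For a set $I$ of
$n\geq 3$ markings, write $\MM_I=\M$ for the moduli space of stable genus $0$
curves marked by $I$, and $\LL_i$ for the cotangent line bundle at $i\in I$.
A subset $S\subset I$ with $|S|\geq 3$ determines a forgetful map
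$\pi_S:\MM_I\rarr\MM_S$. For $i\in S$, set
$$\LL_{i,S}=\pi_S^*\LL_i .$$
This paper concerns arbitrary products
\begin{equation}\label{product}
\LL=\bigotimes_{i\in S\subset I}\LL_{i,S}^{\,x_{i,S}},\qquad x_{i,S}\geq 0 .
\end{equation}
The product {\em forgets at most $r$ markings} if $|I\sm S|\leq r$ whenever
$x_{i,S}>0$. Different factors may forget different markings.

Pandharipande proved that $\LL$ has no higher cohomology when $r=0$, and more
generally when the sets $S$ form a chain \cite[Propositions 1 and $1'$]{P}.
The results below impose no condition on the relative position of the sets.

\begin{pr}\label{main}
Let $\LL$ be a product (\ref{product}) which forgets at most $r$ markings.
\begin{enumerate}
\item[(i.)] If $r\leq 3$, then $H^k(\M,\LL)=0$ for all $k>0$.
\item[(ii.)] For any $r$, if $k>0$ and $H^k(\M,\LL)\neq 0$, then
$$k\leq \frac n2-3 \qquad\text{and}\qquad k\leq\frac{2r^2}{3r+2}-1 .$$
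\end{enumerate}
\end{pr}

For large $n$, every factor may forget a fixed proportion of the markings.

\begin{pr}\label{linear}
If $\LL$ forgets at most $r$ markings and $n\geq 200(r+1)$, then
$H^k(\M,\LL)=0$ for all $k>0$. More generally, this vanishing holds if some
probability measure $\mu$ on $I$ satisfies $\mu(S\sm\{i\})\geq 199/200$
whenever $x_{i,S}>0$.
\end{pr}

Vanishing fails for general products, and the degrees in which it fails are
determined exactly.

\begin{pr}\label{sharp}
Let $n\geq 8$.
\begin{enumerate}
\item[(i.)] For each integer $k$ with $1\leq k\leq n/2-3$, some product
(\ref{product}) has $H^k(\M,\LL)\neq0$.
\item[(ii.)] Some product which forgets at most $\lceil n/2\rceil$ markings
has $H^1(\M,\LL)\neq 0$.
\end{enumerate}
\end{pr}

Three optimal statements follow.
\begin{itemize}
\item Vanishing holds, for every $n$, for all products forgetting at most $r$
markings if and only if $r\leq3$.
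\item Vanishing holds for all products on $\M$ if and only if $n\leq 7$.
\item The positive degrees in which products on $\M$ can have cohomology are
precisely those with $k\leq n/2-3$.
\end{itemize}
The hypothesis $n\geq 200(r+1)$ and the second inequality of Proposition
\ref{main}(ii) are optimal up to constant factors. The best constants are not
determined here. For $r\geq4$, it is left open whether $n\geq 2r+1$ suffices in
Proposition \ref{linear}. The examples of Proposition \ref{sharp}(i) reach
$k=\lfloor r/2\rfloor-1$. This meets the upper bound for $r=4,5,6,8$, but
leaves a gap between about $r/2$ and $2r/3$ for large $r$.

When $r\leq3$ or $n\geq200(r+1)$, the function $h^0(\M,\LL)$ is a polynomial in
the exponents $x_{i,S}$ with $|I\sm S|\leq r$. It is computed by the recursion
(\ref{rec}) below.

\subsection{Earlier Work}
For $r=0$, Lee found a closed formula for $h^0$ \cite{Le}. Lee and Qu gave a
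short proof of the vanishing \cite[Appendix A]{LQ}, and Lemma \ref{koszul}
refines their Koszul argument. Polishchuk and Rains described the corresponding
ring of sections \cite{PR}.

The closest vanishing theorem is due to Eur, Fink and Larson
\cite[Theorem A]{EFL}; see also \cite{EL,Li}. It states that nef line bundles on
the permutohedral variety have no higher cohomology on wonderful varieties.
For the braid arrangement, this covers the products (\ref{product}) in which all
the sets $S$ share a marking. That case is reproved directly in Lemma
\ref{root}. Propositions \ref{main} and \ref{linear} require no common marking.
Examples of other nef bundles on wonderful varieties for which the conclusions
of their theorem fail appear in \cite[Section 5.1]{EFL}.

The intersection numbers of the $\LL_{i,S}$ are the Kapranov degrees of
Brakensiek, Eur, Larson and Li, who ask for a $K$-theoretic analogue
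\cite{BELL}. Lemma \ref{filter} lifts their recursion to sheaves. The examples
of Proposition \ref{sharp}(i) correspond to spherical polygons under the
dictionary between edge lengths and cross-ratios of \cite{GGS}. The case $n=8$
is suggested by the classical elliptic curve of quadrilaterals with fixed sides.

\section{The Line bundles $\LL_{i,S}$}

\subsection{Comparison Formulas}
Standard facts about $\MM_I$ are taken from \cite{Kn,Ke,K}. In particular,
$\MM_I$ is smooth and projective with torsion-free Picard group, its boundary has
simple normal crossings, and each $\LL_i$ is globally generated. Braces are
omitted from small sets, as in $S\sm ij$ and $S\cup q$.

For $A\subset I$ with $2\leq|A|\leq n-2$, let $D_A=D_{I\sm A}$ be the associated
boundary divisor. For disjoint nonempty sets $P,R\subset I$, define the reduced
divisor
$$D(P|R)=D(R|P)=\sum_{P\subset A\subset I\sm R}D_A .$$
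If $S=P\sqcup R$ with $|P|,|R|\geq2$, then $D(P|R)=\pi_S^*D_P$.

The map $\rho_j:\MM_I\rarr\MM_{I\sm j}$ is the universal curve, so
$R\rho_{j*}\oh=\oh$. For $i\neq j$, the bundle
$\LL_i\cong(\rho_j^*\LL_i)(D_{ij})$ is trivial on $D_{ij}$. Now let $|S|\geq4$,
let $i,j\in S$ be distinct, and let $E=D(ij\,|\,S\sm ij)$. Pulling back from
$\MM_S$ gives
\begin{equation}\label{comp}
\LL_{i,S}\cong\LL_{i,S\sm j}(E),\qquad \LL_{i,S}|_E\cong\oh_E .
\end{equation}
For every line bundle $\NN$, there is therefore an exact sequence
\begin{equation}\label{seq}
0\rarr\NN\otimes\LL_{i,S\sm j}\rarr\NN\otimes\LL_{i,S}\rarr\NN|_E\rarr0 .
\end{equation}
Iterating (\ref{comp}) yields, for $i\in S\subset S'$ with $|S|\geq3$,
\begin{equation}\label{iter}
\LL_{i,S'}\cong\LL_{i,S}\Big(\sum_{A\cap S=\{i\}\neq A\cap S'}D_A\Big),
\qquad
\LL_i\cong\LL_{i,S}\big(D(S\sm i\,|\,i)\big).
\end{equation}

If $|S|\geq4$ and $j\in S\sm i$, then
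\begin{equation}\label{zero}
R\rho_{j*}\big(\LL_{i,S}^{-1}\big)=0 .
\end{equation}
Indeed, $\LL_{i,S}$ is globally generated, and it has degree $1$ on the fibers of
$\rho_j$ by (\ref{comp}). Its inverse has degree $-1$ on one component of each
fiber and degree $0$ on the others. Such a bundle has $h^0=\chi=0$.

\subsection{Systems}
A {\em system} $T$ on $I$ is a finite multiset of pairs $(i,S)$ with
$i\in S\subset I$ and $|S|\geq3$. The pairs are called {\em factors}, and $i$ is
the {\em center} of $(i,S)$. Let $|T|$ be the number of factors, and set
$$\LL(T)=\bigotimes_{(i,S)\in T}\LL_{i,S},\qquad
s_q(T)=\#\{(i,S)\in T:\ q\notin S\}.$$
Factors are always counted with multiplicity. Those with $|S|=3$ contribute
trivial bundles. The products (\ref{product}) are exactly the bundles $\LL(T)$.

For a coherent sheaf $\FF$, let $a(\FF)$ be the least integer $a\geq0$ such that
$H^k(\FF)=0$ for all $k>a$. The K\"unneth formula gives
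$a(\FF\boxtimes\FF')\leq a(\FF)+a(\FF')$.

\subsection{Restriction to the Boundary}\label{restrict}
Write $B=I\sm A$ and $D_A\cong\MM_{A\cup\bullet}\times\MM_{B\cup\bullet}$. Let
$c_A:I\rarr A\cup\bullet$ fix $A$ and send $B$ to $\bullet$. Say that $(i,S)$
{\em lies on the $A$ side} if either $i\in A$ and $|S\cap A|\geq2$, or
$S\cap B=\{i\}$. In this case $i$ is the only element of $S$ with image $c_A(i)$,
and
$$\LL_{i,S}|_{D_A}\cong\LL_{c_A(i),\,c_A(S)}\boxtimes\oh $$
(see \cite[Section 2]{BELL}). The same definitions apply with $A$ and $B$
exchanged. Each factor lies on exactly one side. Thus $T$ determines systems
$T_A$ on $A\cup\bullet$ and $T_B$ on $B\cup\bullet$ with
$\LL(T)|_{D_A}\cong\LL(T_A)\boxtimes\LL(T_B)$. Since $\bullet\notin c_A(S)$ only
when $S\subset A$,
\begin{equation}\label{add}
s_\bullet(T_A)+s_q(T_B)\leq s_q(T)\qquad\text{for }q\in B .
\end{equation}

Let $\Theta_A$ be the line bundle $\LL_\bullet^{-1}\boxtimes\oh$ on $D_A$, viewed
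as a sheaf on $\MM_I$. The twist is on the $A$ side.

\begin{lm}\label{filter}
Let $P,R\subset I$ be disjoint, with $|P|\geq2$ and $q\in R$. Then
$\oh_{D(P|R)}$ has a filtration with successive quotients
$\LL_{q,P\cup q}\otimes\Theta_A$, where $P\subset A\subset I\sm R$ and
$|A|\leq n-2$.
\end{lm}

\begin{proof}
Add the components $D_A$ in order of increasing $|A|$. If $G$ is the sum of those
preceding $D_A$, the kernel of $\oh_{G+D_A}\rarr\oh_G$ is $\oh_{D_A}(-G)$. All the
indexing sets contain $P$ and miss $R$, so two components meet only if their sets
are nested. Hence $G|_{D_A}$ is the pull-back of the divisor
$$\sum_{P\subset A'\subsetneq A}D_{A'}=D(P\,|\,\bullet)$$
on $\MM_{A\cup\bullet}$. By (\ref{iter}),
$\oh(-D(P\,|\,\bullet))\cong\LL_{\bullet,P\cup\bullet}\otimes\LL_\bullet^{-1}$.
Finally, $\LL_{\bullet,P\cup\bullet}\boxtimes\oh$ is the restriction of
$\LL_{q,P\cup q}$ to $D_A$.
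\end{proof}

When $|P|=2$, the quotients are just the sheaves $\Theta_A$. Let $\NN$ be a
product of the $\LL_{i,S}$ with integer exponents, and write
$\NN|_{D_A}\cong\NN_A\boxtimes\NN_B$. Then (\ref{seq}) gives
\begin{equation}\label{rec}
\chi(\NN\otimes\LL_{i,S})=\chi(\NN\otimes\LL_{i,S\sm j})
+\sum_{A\cap S=\{i,j\}}\chi(\NN_A\otimes\LL_\bullet^{-1})\,\chi(\NN_B).
\end{equation}
This identity shrinks the set of a factor with positive exponent. After replacing
$\NN$ by $\NN\otimes\LL_{i,S}^{-1}\otimes\LL_{i,S\sm j}^{-1}$, it does the same for
a negative exponent. Together with $\chi(\oh)=1$, it determines all these Euler
characteristics by induction on $n$.

\section{The Proof of Proposition (\ref{main})}

\subsection{A Distinguished Marking}
The first step bounds $a(\LL(T))$ by the number of factors which forget a given
marking.

\begin{lm}\label{root}
For every system $T$, every $q\in I$, and $e\in\{0,1\}$:
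\begin{enumerate}
\item[(i.)] $a(\LL(T)\otimes\LL_q^{-e})\leq s_q(T)$.
\item[(ii.)] $a(\LL(T)\otimes\LL_q^{-e}\otimes\Theta_A)\leq s_q(T)$ whenever
$q\notin A$.
\end{enumerate}
\end{lm}

\begin{proof}
Use induction on $n$, the case $n=3$ being trivial. The sheaf in (ii) is
$$\big(\LL(T_A)\otimes\LL_\bullet^{-1}\big)\boxtimes
\big(\LL(T_B)\otimes\LL_q^{-e}\big).$$
Both sides have fewer than $n$ markings, so (ii) follows from the inductive
hypothesis and (\ref{add}). Adjoining the factor $(q,P\cup q)$ does not change
$s_q$. Lemma \ref{filter} therefore gives, for every system $N$ on $I$,
\begin{equation}\label{div}
a\big((\LL(N)\otimes\LL_q^{-e})|_{D(P|R)}\big)\leq s_q(N)
\qquad\text{if }|P|\geq2,\ q\in R .
\end{equation}

To prove (i), suppose first that $s_q(T)=0$, and induct on the sum of the sizes
of the sets. If every set has size $3$, the bundle is $\oh$ or $\LL_q^{-1}$. These
have no higher cohomology, by $R\rho_{j*}\oh=\oh$ and (\ref{zero}). Otherwise,
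choose a factor $(i,S)$ with $|S|\geq4$ and a marking $j\in S\sm\{i,q\}$. Let $N$
consist of the remaining factors, and apply (\ref{seq}) with
$\NN=\LL(N)\otimes\LL_q^{-e}$. The left term has $a=0$ by induction. Both
$\{i,j\}$ and $S\sm ij$ have at least two elements, and one of them contains $q$.
So the right term has $a=0$ by (\ref{div}).

Next induct on $s=s_q(T)>0$. Choose a factor $(i,S)$ with $q\notin S$, and define
$N$ and $\NN$ as before. In the sequence
$$0\rarr\NN\otimes\LL_{i,S}\rarr\NN\otimes\LL_{i,S\cup q}
\rarr\NN|_{D(S\sm i\,|\,iq)}\rarr0,$$
the middle term has $a\leq s-1$ by induction, and the right term has $a\leq s-1$
by (\ref{div}). Hence the left term has $a\leq s$.
\end{proof}

Without the twist, the bound improves by one. The sharp constants depend on this
improvement.

\begin{lm}\label{gain}
If $s_q(T)\geq1$, then $a(\LL(T))\leq s_q(T)-1$.
\end{lm}

\begin{proof}
Choose a factor $(i,S)$ with $q\notin S$. Two applications of (\ref{comp}), with
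the same divisor $D(iq\,|\,S\sm i)$, give
$$\LL_{i,S}\otimes\LL_{q,S\cup q}\cong
\LL_{i,S\cup q}\otimes\LL_{q,(S\sm i)\cup q}.$$
Let $U$ be obtained from $T$ by replacing $(i,S)$ with the two factors on the
right. Then $\LL(T)\otimes\LL_{q,S\cup q}\cong\LL(U)$ and $s_q(U)=s_q(T)-1$. By
(\ref{iter}), there is an exact sequence
$$0\rarr\LL(U)\otimes\LL_q^{-1}\rarr\LL(T)\rarr\LL(T)|_{D(S|q)}\rarr0 .$$
By Lemma \ref{filter}, the right term is filtered by sheaves
$\LL(U)\otimes\Theta_A$ with $q\notin A$. Lemma \ref{root} now shows that both
outer terms have $a\leq s_q(U)$.
\end{proof}

\subsection{Minimal Systems}
Let $k\geq1$. Call $T$ {\em $k$-minimal} if $a(\LL(T))\geq k$, while
$a(\LL(T'))<k$ for every proper subsystem $T'$. All the sets of a $k$-minimal
system have at least $4$ elements.

\begin{lm}\label{koszul}
If $T$ is $k$-minimal, then $|T|\leq n-3-k$.
\end{lm}

\begin{proof}
Choose a general section of the line bundle of each factor. By global generation,
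the common zero scheme $F$ is empty or of pure codimension $|T|$. The Koszul
complex of the sections therefore resolves $\oh_F$. After tensoring with $\LL(T)$,
it gives a finite left resolution of
$$\mathcal K=\ker\big(\LL(T)\rarr\LL(T)|_F\big)$$
by direct sums of bundles $\LL(T')$, with $T'$ a proper subsystem. Thus
$a(\mathcal K)<k$, and consequently $a(\LL(T)|_F)\geq k$. It follows that $F$ is
nonempty and $n-3-|T|=\dim F\geq k$.
\end{proof}

Suppose $T$ is $k$-minimal and forgets at most $r$ markings. By Lemmas \ref{root}
and \ref{gain}, $s_q(T)\geq k+1$ for every $q$. Summing over $q$ gives
$$n(k+1)\leq\sum_{q\in I}s_q(T)\leq r|T|\leq r(n-3-k),$$
and hence
\begin{equation}\label{count}
k+1\leq\frac{r(n-2)}{n+r}.
\end{equation}

\subsection{Removing a Marking}
Inequality (\ref{count}) is strongest for small $n$. The next Lemma lowers $n$.

\begin{lm}\label{remove}
Let $T$ be $k$-minimal. Let $j$ be the center of at most one factor, and assume
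\begin{equation}\label{meet}
S\cap S'\not\subset\{i,j\}\qquad\text{for all factors }(i,S),\ (i',S')
\text{ of }T.
\end{equation}
Then there is a system $N$, obtained from $T$ by discarding factors and by deleting
$j$ from some sets whose center is not $j$, for which one of the following holds:
\begin{enumerate}
\item[(a.)] $N$ is a system on $I\sm j$, and $a(\LL(N))\geq k$ on $\MM_{I\sm j}$.
\item[(b.)] $a(\LL(N_B))\geq k$ on $\MM_{B\cup\bullet}$, for some boundary partition
$I=A\sqcup B$ with $j\in A$.
\end{enumerate}
\end{lm}

\begin{proof}
Assume (b) never holds. Delete $j$, one factor at a time, from every set which
contains $j$ and has center different from $j$. Consider the step at $(i,S)$, and
let $N$ consist of the other factors in their current state. By Lemma
\ref{filter}, the quotient in (\ref{seq}) is filtered by the sheaves
$$\big(\LL(N_A)\otimes\LL_\bullet^{-1}\big)\boxtimes\LL(N_B),
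\qquad A\cap S=\{i,j\}.$$
By (\ref{meet}), every set of $N$ meets $S\sm ij\subset B$. Hence
$s_\bullet(N_A)=0$, and $a(\LL(N_A)\otimes\LL_\bullet^{-1})=0$ by Lemma \ref{root}.
The quotient in (\ref{seq}) thus has $a<k$, and the condition $a\geq k$ passes from
the middle term to the left term.

After all these steps, the bundle has the form $\rho_j^*\LL(N)$ or
$\rho_j^*\LL(N)\otimes\LL_{j,S}$, with $N$ a system on $I\sm j$. By the projection
formula, (a) follows if $R\rho_{j*}\LL_{j,S}$ is a successive extension of copies of
$\oh$ in degree $0$. This is clear for $|S|=3$. For $|S|\geq4$, choose $l\in S\sm j$
and put $E=D(jl\,|\,S\sm jl)$. By (\ref{comp}),
$$\oh(-E)\cong\LL_{l,S\sm j}\otimes\LL_{l,S}^{-1}.$$
The first factor is a pull-back by $\rho_j$, so $R\rho_{j*}\oh(-E)=0$ by
(\ref{zero}). Hence $R\rho_{j*}\oh_E=\oh$. The sequence
$0\rarr\LL_{j,S\sm l}\rarr\LL_{j,S}\rarr\oh_E\rarr0$ completes the induction on
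$|S|$.
\end{proof}

\subsection{The Two Inequalities}
Suppose $H^k(\M,\LL)\neq0$ with $k\geq1$, and pass to a $k$-minimal subsystem. Its
sets have at least $4$ elements, so (\ref{count}) applies with $n-4$ in place of
$r$. The result is $k+1\leq(n-4)/2$, which is the first inequality of (ii).

For the second inequality, fix $r$ and $k$ and allow the marking set to vary. Among
the systems which forget at most $r$ markings and have $a(\LL(T))\geq k$, choose one
with $n$ least, and then with $|T|$ least. This system is $k$-minimal. By Lemma
\ref{koszul}, some marking $j$ is not a center.

Suppose $n\geq2r+3$. Any two sets of $T$ then share at least $3$ markings, so Lemma
\ref{remove} applies. The resulting system still forgets at most $r$ markings. This
is clear in case (a). In case (b), consider a set coming from a set $S$ of $T$. It
omits the same elements of $B$ as $S$ does. It omits $\bullet$ only if $S$ omits the
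nonempty set $A\sm j$. So it omits at most $|I\sm S|$ markings. In both cases the
number of markings has dropped, a contradiction.

Therefore $n\leq2r+2$. The right side of (\ref{count}) is nondecreasing in $n$, so
$$k+1\leq\frac{2r^2}{3r+2}.$$
This proves (ii). For $r\leq3$, the right side is at most $18/11<2$, which proves
(i). \qed

\section{The Proof of Proposition (\ref{linear})}

\subsection{Frames}
The proof protects a small sample of the markings and removes others by Lemma
\ref{remove}. The sample is then thinned at random, as in the standard construction
of $\varepsilon$-approximations of set systems.

Let $m\geq1$ and $0<p<1/2$. An {\em $(m,p)$-frame} for $T$ is a sequence of $m$
markings, with repetition allowed, such that for every factor $(i,S)$ at most $pm$
terms lie outside $S\sm i$. Call the pair $(m,p)$ {\em good} if $a(\LL(T))=0$ for
every system $T$, on any marking set, which has an $(m,p)$-frame.

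\begin{lm}\label{frame}
If $(m,p)$ is not good, there is a system $T$ with an $(m,p)$-frame such that
$a(\LL(T))>0$, $8\leq n\leq2m-4$, and $|T|\leq2m-8$.
\end{lm}

\begin{proof}
Among the systems with an $(m,p)$-frame and $a>0$, choose $T$ with $n$ least, and
then with $|T|$ least. It is $1$-minimal, so $|T|\leq n-4$. Also $n\geq8$ by
Proposition \ref{main}. It remains to prove $n\leq2m-4$.

At most $(n-4)/2$ markings are centers of two or more factors. At least $(n+4)/2$
markings are therefore centers of at most one. If $n>2m-4$, one such marking $j$
does not occur in the frame. Since $p<1/2$, any two sets $S\sm i$ and $S'\sm i'$
share a term of the frame. Hence (\ref{meet}) holds, and Lemma \ref{remove} gives a
system with $a>0$ on fewer markings.

In case (a), the same sequence is a frame for this system. In case (b), its image
under $c_B$ is a frame. Indeed, no term equals $j$, and for a factor on the $B$ side
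no element of $S\sm i$ has the same image as $i$ (section \ref{restrict}). Both cases
contradict the choice of $n$.
\end{proof}

In particular, $(5,2/5)$ is good. Let $\mathrm{Bin}(m,p)$ denote a binomial random
variable.

\begin{lm}\label{sample}
If $(m',p')$ is good and
$(2m-8)\Pr[\mathrm{Bin}(m',p)>p'm']<1$, then $(m,p)$ is good.
\end{lm}

\begin{proof}
Otherwise, take $T$ as in Lemma \ref{frame}. Draw $m'$ terms of its frame
independently and uniformly. For each factor, the probability that more than $p'm'$
of them lie outside $S\sm i$ is at most $\Pr[\mathrm{Bin}(m',p)>p'm']$. There are at
most $2m-8$ factors, so some draw is an $(m',p')$-frame for $T$. This contradicts
$a(\LL(T))>0$.
\end{proof}

\subsection{The Iteration}
Lemma \ref{sample} shows successively that $(100,2/25)$ and $(10^5,1/100)$ are good,
because
$$192\binom53\Big(\frac2{25}\Big)^3<1,\qquad
2\cdot10^5\binom{100}9\,100^{-9}\leq\frac{2\cdot10^5}{9!}<1 .$$
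For $t\geq0$, set
$$m_t=10^{5+t},\qquad\delta_t=\frac{2^{-t}}3,\qquad p_0=\frac1{100},\qquad
p_{t+1}=\frac{p_t}{1+\delta_t}.$$
Then $p_t\geq e^{-2/3}/100>0.0051$ for all $t$. The Chernoff bound
\cite[Theorem 4.4]{MU} states that
$$\Pr[\mathrm{Bin}(m,p)\geq(1+\delta)mp]\leq\exp(-\delta^2mp/3)
\qquad\text{for }0<\delta\leq1 .$$
Consequently,
$$\Pr[\mathrm{Bin}(m_t,p_{t+1})>p_tm_t]\leq\exp\big(-18\cdot(5/2)^t\big)
<\frac1{2m_{t+1}} .$$
By Lemma \ref{sample} and induction, every pair $(m_t,p_t)$ is good.

Let $\mu$ be as in Proposition \ref{linear}. For large $t$, there is a sequence of
$m_t$ markings whose empirical distribution differs from $\mu$ by at most $10^{-4}$
on every subset of $I$. It is an $(m_t,p_t)$-frame, so $\LL$ has no higher
cohomology. If $\LL$ forgets at most $r$ markings and $n\geq200(r+1)$, the uniform
measure satisfies the hypothesis. \qed

\section{The Proof of Proposition (\ref{sharp})}

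\subsection{A Cycle of Cross-ratios}
Pull-back by a forgetful map preserves cohomology and the form (\ref{product}). For
(i), it is therefore enough to treat $n=2m$ with $m=k+3\geq4$. Divide $I$ into pairs
$P_t=\{a_t,b_t\}$ indexed by $t\in\mathbb Z/m$, and set
$$S_t=P_t\cup P_{t+1},\qquad X_t=\pi_{S_t}^*\oh_{\mathbb P^1}(1),\qquad
\LL=\bigotimes_tX_t .$$
Note that $X_t\cong\LL_{i,S_t}$ for every $i\in S_t$.

Each $X_t$ is resolved by the two-term complex $X_t^{-1}\rarr\oh^{\oplus2}$. The
tensor product of these complexes is a resolution
$$0\rarr C_m\rarr\cdots\rarr C_1\rarr C_0\rarr\LL\rarr0,$$
where $C_l$ is a direct sum of bundles $\bigotimes_{t\in J}X_t^{-1}$ with $|J|=l$.
The bundle $C_0$ is trivial, and $C_m=\LL^{-1}$.

If $0<|J|<m$, choose $t\in J$ with $t+1\notin J$. A marking $j\in P_{t+1}$ lies in
$S_t$ and in no other set indexed by $J$. By (\ref{zero}) and the projection formula
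for $\rho_j$, the corresponding summand has no cohomology in any degree. So
$C_1,\ldots,C_{m-1}$ have no cohomology. Since $k+m=n-3$, Serre duality gives
$$H^k(\M,\LL)\cong H^{n-3}(\M,\LL^{-1})\cong H^0(\M,\omega_{\M}\otimes\LL)^* .$$
It remains to show that the class $K+c_1(\LL)$ is effective, where $K$ is the
canonical class.

\subsection{The Adjoint Class}
Let $\psi_i=c_1(\LL_i)$. In the sums below, each boundary divisor occurs once. The
relative dualizing sheaf of $\rho_j$ is $\LL_j(-\sum_{i\neq j}D_{ij})$, and induction
on $n$ gives the familiar formula
$$K=\sum_{i\in I}\psi_i-2\sum D_A .$$
Let $\Delta_{t,1}$ and $\Delta_{t,2}$ be the sums of the boundary divisors which split
$S_t$ into parts of sizes $(1,3)$ and $(2,2)$ respectively. Formula (\ref{iter}) and
pull-back from $\MM_{S_t}\cong\mathbb P^1$ give
$$\sum_{i\in S_t}\psi_i=4c_1(X_t)+\Delta_{t,1},\qquad\Delta_{t,2}=3c_1(X_t).$$
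Thus $2c_1(X_t)=\Delta_{t,1}+2\Delta_{t,2}-\sum_{i\in S_t}\psi_i$. Each marking lies
in exactly two of the sets $S_t$, so
\begin{equation}\label{adj}
2\big(K+c_1(\LL)\big)=\sum\big(\nu(A)-4\big)D_A,\qquad
\nu(A)=\sum_t\min\big(|S_t\cap A|,|S_t\sm A|\big).
\end{equation}

Put $u_t=|A\cap P_t|-1\in\{-1,0,1\}$. Then
$$\nu(A)=\sum_t\big(2-|u_t+u_{t+1}|\big).$$
This number is even, since it is congruent to $2\sum_t u_t$ modulo $2$. It is also at
least $4$:
\begin{itemize}
\item If both $1$ and $-1$ occur among the $u_t$, then
$\nu(A)\geq\sum_t|u_t-u_{t+1}|\geq4$.
\item If all $u_t\geq0$, then $\nu(A)=2|I\sm A|\geq4$.
\item If all $u_t\leq0$, then $\nu(A)=2|A|\geq4$.
\end{itemize}
The Picard group has no torsion, so (\ref{adj}) may be divided by $2$. Hence
$K+c_1(\LL)$ is effective, and (i) is proven.

\subsection{Forgetting Half of the Markings}
Take $m=4$ above, and call the set of eight markings $I_0$. The bundle $\LL$ proves
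(ii) for $n=8$. Choose $a_1$ as the center of $S_4$ and $S_1$, and $a_3$ as the center
of $S_2$ and $S_3$.

For $c\geq2$, add new markings to enlarge $b_1$ and $b_3$ to disjoint sets
$B_1\ni b_1$ and $B_3\ni b_3$ of size $c$. The new marking set $I$ has $n=2c+6$
elements. Each $S_t$ contains exactly one $b_u$ with $u\in\{1,3\}$. Put
$S'_t=S_t\cup B_u$, a set of size $n/2$. Let $\LL'$ be the product with the sets
$S'_t$ and the same centers.

Attaching fixed smooth curves marked by $B_1\cup\bullet$ and $B_3\cup\bullet$ at $b_1$
and $b_3$ defines a section
$$g:\MM_{I_0}\rarr D_{B_1}\cap D_{B_3}\subset\MM_I$$
of $\pi=\pi_{I_0}$. By (\ref{iter}), $\LL'\cong(\pi^*\LL)(G)$ for an effective boundary
divisor $G$. Each component $D_A$ of $G$ satisfies $A\cap S_t=\{i\}\neq A\cap S'_t$ for
some $t$, where $i$ is the center of $S_t$. Then both $A$ and $I\sm A$ meet both $B_u$
and $I\sm B_u$, so $D_A\cap D_{B_u}=\emptyset$. The image of $g$ therefore misses $G$,
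and the composition
$$H^1(\MM_{I_0},\LL)\rarr H^1(\MM_I,\pi^*\LL)\rarr H^1(\MM_I,\LL')
\rarr H^1(\MM_{I_0},g^*\LL')$$
is an isomorphism. Hence $H^1(\MM_I,\LL')\neq0$. This proves (ii) for even $n$. For odd
$n$, pull back the example with $n-1$ markings. \qed

\begin{thebibliography}{BELL}

\bibitem[BELL]{BELL} J. Brakensiek, C. Eur, M. Larson, and S. Li,
{\em Kapranov degrees}, arXiv:2308.12285.

\bibitem[EFL]{EFL} C. Eur, A. Fink, and M. Larson,
{\em Vanishing theorems for combinatorial geometries}, arXiv:2510.05207.

\bibitem[EL]{EL} C. Eur and M. Larson,
{\em $K$-theoretic positivity for matroids}, arXiv:2311.11996.

\bibitem[GGS]{GGS} M. Gallet, G. Grasegger, and J. Schicho,
{\em Counting realizations of Laman graphs on the sphere},
Electron. J. Combin. {\bf 27} (2020).

\bibitem[K]{K} M. Kapranov,
{\em Veronese curves and Grothendieck--Knudsen moduli space $\M$},
J. Algebraic Geom. {\bf 2} (1993), 239--262.

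\bibitem[Ke]{Ke} S. Keel,
{\em Intersection theory of moduli space of stable $N$-pointed curves of genus zero},
Trans. Amer. Math. Soc. {\bf 330} (1992), 545--574.

\bibitem[Kn]{Kn} F. Knudsen,
{\em The projectivity of the moduli space of stable curves II},
Math. Scand. {\bf 52} (1983), 161--199.

\bibitem[Le]{Le} Y.-P. Lee,
{\em A formula for Euler characteristics of tautological line bundles on the
Deligne--Mumford moduli spaces}, Internat. Math. Res. Notices (1997), 393--400.

\bibitem[LQ]{LQ} Y.-P. Lee and F. Qu,
{\em Euler characteristics of universal cotangent line bundles on $\MM_{1,n}$},
arXiv:1211.2450.

\bibitem[Li]{Li} R. Liu,
{\em Vanishing theorems on wonderful varieties}, arXiv:2511.00696.

\bibitem[MU]{MU} M. Mitzenmacher and E. Upfal,
{\em Probability and Computing}, Cambridge University Press, 2005.

\bibitem[P]{P} R. Pandharipande,
{\em The symmetric function
$h^0(\M,\LL_1^{x_1}\otimes\cdots\otimes\LL_n^{x_n})$}, arXiv:alg-geom/9604021.

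\bibitem[PR]{PR} A. Polishchuk and E. Rains,
{\em Algebra of global sections of $\psi$-bundles on $\M$}, arXiv:2405.21062.

\end{thebibliography}
\end{document}
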